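# Local boundedness and differentiability of H-monotone operators on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Calogero and Pini proved that everywhere defined maximal H-monotone operators on Heisenberg groups are locally bounded. We determine exactly which Carnot groups have this property. The answer is a linear condition on the Lie algebra, and under it neither maximality nor a full domain is needed. In every Carnot group we prove that local boundedness is equivalent to differentiability almost everywhere. This gives Alexandrov's theorem for measurable h-convex functions in every step. We also construct nonmeasurable h-affine functions.

## 1. Introduction

Let $G$ be a Carnot group with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$ and an inner product on $V_1$. Write $e^a=\exp a$, and let $\xi_1(x)$ be the $V_1$-component of $\log x$. We use the Carnot–Carathéodory distance $d$, its open balls $B(x,r)$, the dilations $\delta_r$, Haar measure $|\cdot|$, and the homogeneous dimension $Q$. Balls centred at the identity $\mathbf 1$ are denoted by $B_r$. Elements of $\mathfrak g$ act as left-invariant vector fields, and $X_1,\dots,X_m$ is an orthonormal basis of $V_1$.

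An operator $T:G\rightrightarrows V_1$ is *H-monotone* if
$$\langle p'-p,v\rangle\ge0\qquad\text{whenever } v\in V_1,\ p\in T(x),\ p'\in T(xe^v).$$
It is *maximal* if it has no proper H-monotone extension.

### Previous results

Balogh, Calogero and Pini [BCP] proved that a maximal H-monotone operator with domain $\mathbb H^n$ is locally bounded. They deduced upper semicontinuity and a Minty theorem. Balogh and Penso [BP] proved rectifiability of the singular sets of H-monotone maps, again in $\mathbb H^n$. I know of no extension of the boundedness theorem to general Carnot groups.

The main examples are horizontal subdifferentials of *h-convex* functions, that is, functions convex along horizontal segments. Rickly [R] proved that these functions are locally Lipschitz in step two, and in any step if they are measurable. Alexandrov's theorem is known in step two [GM, DGNT, Ma]. Its validity in higher step is stated as an open problem in [MS], and I know of no later solution. Le Donne, Morbidelli and Rigot [LMR, end of §2] leave open whether, beyond step two, functions affine along horizontal lines (*h-affine* functions) must be locally integrable.

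### New results

Consider the following condition.

> **(C)** For each $2\le k\le s$, the only bilinear form $\beta:V_1\times V_k\to\mathbb R$ satisfying $\beta(v,[v,\zeta])=0$ for all $v\in V_1$, $\zeta\in V_{k-1}$ is $\beta=0$.

In step two this is the "$\mathcal I$-null" condition, which in [LMR] characterizes the groups whose h-affine functions are affine.

**Theorem A.** *For a Carnot group $G$ the following are equivalent.*

1. *Condition (C) holds.*
2. *Every H-monotone operator on $G$ is locally bounded in the interior of its domain.*
3. *Every maximal H-monotone operator with domain $G$ is locally bounded.*

*If (C) fails, there is a single-valued maximal H-monotone map $G\to V_1$ that is unbounded on every nonempty open set.*

The condition is easy to test.

* It holds if $\dim V_k=1$ for all $k\ge2$, since $\beta(v,[v,\zeta])$ is then a product of two linear forms in $v$. This covers the Heisenberg groups, the Engel group, and filiform groups of every step.
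* It holds in step two if $[v,V_1]=V_2$ for some, hence for generic, $v$. This covers all H-type groups.
* It fails in free step-two groups of rank at least three: let $\beta(a,[b,c])$ be a nonzero alternating 3-form.
* It fails in the free group of rank two and step three. There the tensors $v\otimes[v,\zeta]$ span at most three of the four dimensions of $V_1\otimes V_3$.

**Theorem B.** *Let $G$ be any Carnot group, $T$ an H-monotone operator, and $\Omega\subset\operatorname{dom}T$ an open set. The following are equivalent.*

* (a) *$T$ is locally bounded in $\Omega$.*
* (b) *The function $x\mapsto\operatorname{dist}(0,T(x))$ has a finite measurable majorant on $\Omega$.*
* (c) *For almost every $x\in\Omega$, $T(x)$ is a singleton $\{p_x\}$ and there is a linear map $A_x:V_1\to V_1$ with*
$$\sup_{p\in T(y)}|p-p_x-A_x\xi_1(x^{-1}y)|=o(d(x,y))\qquad(y\to x).$$

*In this case, for $B(x,r)\subset\Omega$, $c\in V_1$ and every $\gamma>0$,*
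$$\sup_{p\in T(x)}|p-c|\le 2\Big(\frac1{c_0|B_r|}\int_{B(x,r)}|T-c|^\gamma\Big)^{1/\gamma},\tag{1}$$
*where $c_0>0$ depends only on $G$ and its metric.*

**Corollary C.** *Let $u$ be a measurable h-convex function on an open subset of any Carnot group. For almost every $x$ there is a polynomial $\mathcal P_x$ of homogeneous degree at most two with*
$$u(xy)=\mathcal P_x(y)+o(d(\mathbf 1,y)^2).$$
*Measurability cannot be omitted: the free Carnot group of rank four and step five carries an h-affine function that is unbounded on every nonempty open set.*

Section 7 extends the semicontinuity and Minty theorems of [BCP] to all step-two groups satisfying (C), and shows that semicontinuity fails in the Engel group.

The main difficulty in Theorem A is that no measurability is available. We restrict $T$ to countable subgroups and view each as the set of rational points of a larger Carnot group. An arithmetic argument gives regularity on the larger group. Condition (C) then forces the resulting map to descend to $G$.

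## 2. Two basic lemmas

A *rational structure* is an identification $\mathfrak g=\mathbb R\otimes_{\mathbb Q}\mathfrak g_{\mathbb Q}$, where $\mathfrak g_{\mathbb Q}$ is a stratified Lie algebra over $\mathbb Q$. The rational points $\exp\mathfrak g_{\mathbb Q}$ then form a dense subgroup. The first lemma is standard.

**Lemma 1.** *There is $\ell=\ell(G)$ such that, for every basis $u_1,\dots,u_m$ of $V_1$, there are indices $i_j$ and polynomials $t_j$ with*
$$g=e^{t_1(g)u_{i_1}}\cdots e^{t_\ell(g)u_{i_\ell}}\qquad(g\in G).$$
*If the basis is rational for some rational structure, the $t_j$ have rational coefficients. The map $\Pi(v_1,\dots,v_\ell)=e^{v_1}\cdots e^{v_\ell}$ from $V_1^\ell$ to $G$ is a submersion outside a closed null set.*

*Proof.* Choose a basis of each $V_k$ consisting of iterated brackets of the $u_i$. The iterated group commutator of $e^{tu_{j_1}},e^{u_{j_2}},\dots,e^{u_{j_k}}$ has logarithm $t[u_{j_1},[\dots,u_{j_k}]]$ modulo higher layers. Multiplying such commutators, we match the layers of $g$ one after another. The parameters are polynomials in $g$, with rational coefficients in the rational case.

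Thus $\Pi$ is a surjective polynomial map. By Sard's theorem it has a regular point, so its critical set is a proper algebraic subset. ∎

The next lemma develops an idea of [BCP]: large values propagate along horizontal sectors.

**Lemma 2.** *Let $T:\Omega\rightrightarrows V_1$ have nonempty values and satisfy:*

> **(M)** *If $v\in V_1$, $x,xe^v\in\Omega$ and $p\in T(x)$, then some $p'\in T(xe^v)$ has $\langle p'-p,v\rangle\ge0$.*

*If $B(x,r)\subset\Omega$, $p\in T(x)$ and $c\in V_1$, then the set*
$$\{y\in B(x,r): |p'-c|\ge\tfrac12|p-c|\text{ for some }p'\in T(y)\}$$
*has outer measure at least $c_0|B_r|$, where $c_0>0$ depends only on $G$ and its metric.*

*Proof.* We may assume $x=\mathbf 1$, $r=1$, $c=0$ and $p\ne0$. Let $v_1,\dots,v_\ell$ be independent and uniformly distributed in the ball of radius $1/(2\ell)$ in $V_1$. Put $\kappa=2^{-1/\ell}$. For a unit vector $u$, the probability $\alpha=\mathbb P(\langle v_1,u\rangle\ge\kappa|v_1|)$ is positive and independent of $u$.

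Let $Z$ be a Borel set containing the set in question, and put $\psi_j(y)=\mathbb P(ye^{v_1}\cdots e^{v_j}\in Z)$. We claim that $\psi_j(y)\ge\alpha^j$ whenever $d(\mathbf 1,y)\le(\ell-j)/(2\ell)$ and $T(y)$ contains some $q$ with $|q|\ge\kappa^{\ell-j}|p|$.

This is clear for $j=0$. If $v\neq0$ and $\langle v,q\rangle\ge\kappa|v||q|$, then (M) gives $q'\in T(ye^v)$ with $|q'|\ge\kappa|q|$. Since $\psi_j(y)=\mathbb E\,\psi_{j-1}(ye^{v_1})$, the claim follows by induction.

Hence the law of $\Pi(v_1,\dots,v_\ell)$ gives $Z$ mass at least $\alpha^\ell$. By Lemma 1 this fixed probability measure is absolutely continuous. So $|Z|$ is bounded below by a positive constant. ∎

Let $T$ be H-monotone and let $\tau$ be any selection of $T$ on $\Omega$. Apply Lemma 2 to $\tau$, with its value at $x$ replaced by $p\in T(x)$. Writing $|\cdot|^*$ for outer measure, we obtain
$$\big|\{y\in B(x,r):|\tau(y)-c|\ge\tfrac12|p-c|\}\big|^*\ge c_0|B_r|.\tag{2}$$

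## 3. Counterexamples

Fix a graded basis of $\mathfrak g$. Its structure constants generate a countable field. There is a nonzero derivation $D:\mathbb R\to\mathbb R$ vanishing on that field: choose a transcendence basis of $\mathbb R$ over it, and extend one partial derivative to the algebraic extension $\mathbb R$. Since $D$ is additive and not $\mathbb R$-linear, it is unbounded on every interval.

Let $D$ act on $\mathfrak g$ coordinatewise. Then $D[a,b]=[Da,b]+[a,Db]$. So $a\mapsto a+\epsilon Da$ is a homomorphism of Lie algebras over $\mathbb Q$ from $\mathfrak g$ to $\mathfrak g\otimes\mathbb R[\epsilon]/(\epsilon^2)$. The Baker–Campbell–Hausdorff formula has rational coefficients, so it is also a group homomorphism. The formula for the differential of $\exp$ gives $e^{a+\epsilon Da}=e^ae^{\epsilon\omega(e^a)}$, where
$$\omega(e^a)=\sum_{j\ge0}\frac{(-\operatorname{ad}a)^j}{(j+1)!}Da .$$
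The homomorphism property now reads
$$\omega(xe^a)=e^{-\operatorname{ad}a}\omega(x)+\omega(e^a).\tag{3}$$
For a basis vector $z$, this gives $\omega(xe^{tz})=e^{-t\operatorname{ad}z}\omega(x)+D(t)z$. Consequently, *for every nonzero linear form $\lambda$ on $\mathfrak g$, the function $\lambda\circ\omega$ is unbounded on every nonempty open set.*

**Necessity of (C).** Let $\beta\neq0$ violate (C). Extend it to $V_1\times\mathfrak g$ by zero on the other layers, and define $T:G\to V_1$ by
$$\langle T(x),v\rangle=\beta(v,\omega(x)).$$
This map is unbounded on every nonempty open set. For $v\in V_1$, (3) shows that $\omega(xe^v)-\omega(x)\in V_1+[v,\mathfrak g]$. The form $\beta(v,\cdot)$ vanishes on this space, so
$$\langle T(xe^v)-T(x),v\rangle=0.$$
Thus $T$ is H-monotone. If $(x,p)$ can be added to its graph, then
$$0\le\langle T(xe^v)-p,v\rangle=\langle T(x)-p,v\rangle$$
for all $v$, so $p=T(x)$. Hence $T$ is maximal. This proves 3⇒1 and the last assertion of Theorem A.

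**The h-affine example.** In the free algebra of rank four and step five, Witt's formula gives $\dim V_3=20$ and $\dim V_5=204$. The vectors $[v,[v,\zeta]]$ with $v\in V_1$, $\zeta\in V_3$ lie in a linear image of $\operatorname{Sym}^2V_1\otimes V_3$, which has dimension $200$. Choose a nonzero linear form $\lambda$ on $V_5$ annihilating them. Extend it by zero on the other layers and put $u=\lambda\circ\omega$.

For $v\in V_1$ we have $\omega(e^{tv})\in V_1+V_2+[v,[v,\mathfrak g]]\subset\ker\lambda$. So (3) gives
$$u(xe^{tv})=u(x)-t\lambda([v,\omega(x)]).$$
Thus $u$ is h-affine and unbounded on every nonempty open set. By Rickly's theorem it is not measurable.

## 4. Monotone maps on rational points

In this section $F$ is a Carnot group with a rational structure, first layer $W$, step $s$ and homogeneous dimension $Q$. Exponential coordinates in a graded rational basis identify $F$ with $\mathbb R^N$, its rational points $F_{\mathbb Q}$ with $\mathbb Q^N$, and $W$ with $\mathbb R^r$. Put $\ell=\ell(F)$. Condition (C) is not assumed.

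**Lemma 3.** *There is a finite set $\Phi\subset F_{\mathbb Q}\cap B_2$ such that every H-monotone map $S:F_{\mathbb Q}\cap B_2\to W$ satisfies*
$$\sup_{F_{\mathbb Q}\cap B_1}|S|\le2\max_\Phi|S|.$$

*Proof.* The discrete sets $L_n=\delta_{1/n!}\mathbb Z^N$ increase to $F_{\mathbb Q}$. By Lemma 1, write $g^{-1}=e^{w_1(g)}\cdots e^{w_\ell(g)}$, where the $w_j:F\to W$ are polynomial maps with rational coefficients. The polynomial map
$$\Psi(g,a_1,\dots,a_\ell)=g\,e^{w_1(g)+a_1}\cdots e^{w_\ell(g)+a_\ell}$$
has rational coefficients and vanishes when all $a_j=0$. Let $b$ be a common denominator of its coefficients. If $g\in\mathbb Z^N$ and all $a_j\in bn^s\mathbb Z^r$, then $\Psi\in n^s\mathbb Z^N\subset\delta_n\mathbb Z^N$.

Apply $\delta_{1/n!}$. For each $x\in L_n$ we obtain cosets $C_1,\dots,C_\ell$ of $(bn^s/n!)\mathbb Z^r$ in $\mathbb Q^r$ such that
$$xe^{v_1}\cdots e^{v_\ell}\in L_{n-1}\qquad\text{for all choices of }v_j\in C_j.\tag{4}$$
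Choose $n_0$ so large that these cosets are $4^{-n}$-dense in $W$ for $n>n_0$, and that $\ell\sum_{n>n_0}2^{1-n}<\frac12$. Put $\Phi=L_{n_0}\cap B_2$.

Start at a point of $L_n\cap B_1$, $n>n_0$, where $S\ne0$. Choose the $v_j$ in (4) successively. If the current point is $y$, put $u=S(y)/|S(y)|$ and take $v_j\in C_j$ with $|v_j-2^{-n}u|\le4^{-n}$. Then $|v_j|\le2^{1-n}$, and monotonicity gives
$$|S(ye^{v_j})|\ge\frac{\langle S(y),v_j\rangle}{|v_j|}\ge(1-2^{1-n})|S(y)|.$$
After $\ell$ steps we are in $L_{n-1}$. Repeat until $L_{n_0}$ is reached. The total length is less than $\frac12$, so the path stays in $B_2$ and ends in $\Phi$. The product of all the loss factors is at least $\frac12$. ∎

**Lemma 4.** *Let $O\subset F$ be open and let $S:O\cap F_{\mathbb Q}\to W$ be H-monotone.*

1. *$S$ is bounded near every point of $O$.*
2. *The limit $\bar S(y)=\lim_{F_{\mathbb Q}\ni q\to y}S(q)$ exists for almost every $y\in O$, and $\bar S\in L^\infty_{\rm loc}(O)$.*
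3. *For every $w\in W$, the distributional derivative $w\langle\bar S,w\rangle$ is nonnegative.*
4. *If $U\subset O$ is open, $q\in U\cap F_{\mathbb Q}$ and $c\in W$, then $|S(q)-c|\le2\operatorname{ess\,sup}_U|\bar S-c|$.*

*Proof.* Let $x$ and $\rho>0$ be rational, with $B(x,2\rho)\subset O$. Lemma 3, applied to $g\mapsto S(x\delta_\rho g)-S(x)$, gives
$$\operatorname{diam}S(B(x,\rho)\cap F_{\mathbb Q})\le4\max_{g\in\Phi}|S(x\delta_\rho g)-S(x)|.\tag{5}$$
This proves part 1.

For part 2 we localize and assume $|S|\le M$. We must show that the upper semicontinuous function
$$\operatorname{osc}(y)=\lim_{\rho\to0}\operatorname{diam}S(B(y,\rho)\cap F_{\mathbb Q})$$
vanishes almost everywhere. For rational $a\in F$ and $w\in W$, put
$$\Delta^\rho_{a,w}(x)=\big\langle S(x\delta_\rho(ae^w))-S(x\delta_\rho a),w\big\rangle\ge0.$$

Fix $\theta>0$, $g\in\Phi$, and a member $u$ of an orthonormal basis of $W$. Choose a rational basis of $W$ all of whose members are within $\theta$ of $u$. By Lemma 1, $g$ is a product of at most $\ell$ factors $e^{t_ju_j}$, with $u_j$ in this basis and $t_j\in\mathbb Q\setminus\{0\}$. Let $a_j$ be the product of the first $j-1$ factors. Telescoping, and replacing $u$ by $u_j$ in the $j$th term, gives
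$$|\langle S(x\delta_\rho g)-S(x),u\rangle|\le2\ell M\theta+\sum_j|t_j|^{-1}\Delta^\rho_{a_j,t_ju_j}(x).$$
Together with (5), this yields
$$\operatorname{diam}S(B(x,\rho)\cap F_{\mathbb Q})\le CM\theta+C_\theta\sum_{(a,w)\in E_\theta}\Delta^\rho_{a,w}(x).\tag{6}$$
Here $E_\theta$ is a finite set of rational pairs. Neither it nor $C_\theta$ depends on $x$ or $\rho$, and $C$ depends only on $F$. The estimate holds for rational $x$ in any fixed compact subset of $O$ once $\rho$ is small.

By Malcev's theory [CG, Ch. 5], $F_{\mathbb Q}$ contains a finitely generated cocompact lattice, and its finitely generated subgroups are discrete. Dilating a lattice and adding generators, we get a discrete subgroup $\Gamma\subset F_{\mathbb Q}$ with $\Gamma B_1=F$ that contains $a$ and $e^w$ for all $(a,w)\in E_\theta$. Let $\mathcal D\subset B_1$ be a Borel fundamental domain. The sets $x\delta_\rho\mathcal D\subset B(x,\rho)$, $x\in\delta_\rho\Gamma$, tile $F$.

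Let $0\le\varphi\in C_c(O)$ and $(a,w)\in E_\theta$. Changing the summation variable gives
$$\sum_{x\in\delta_\rho\Gamma}\varphi(x)\Delta^\rho_{a,w}(x)=\sum_{y\in\delta_\rho\Gamma}\big[\varphi(y\,\delta_\rho(ae^w)^{-1})-\varphi(y\,\delta_\rho a^{-1})\big]\langle S(y),w\rangle.$$
The right side has $O(\rho^{-Q})$ nonzero terms, which tend to zero uniformly. It is therefore $o(\rho^{-Q})$.

The left side of (6) bounds $\operatorname{osc}$ on the tile of $x$. Multiply (6) by $\rho^Q|\mathcal D|\varphi(x)$, sum over $x\in\delta_\rho\Gamma$, and let $\rho\to0$. We get
$$\int\varphi\operatorname{osc}\le CM\theta\int\varphi.$$
Since $\theta$ is arbitrary, part 2 follows.

Let $\mathcal C(y)$ be the set of limits of sequences $S(q_n)$ with rational $q_n\to y$. It is nonempty, contains $S(y)$ if $y$ is rational, and equals $\{\bar S(y)\}$ almost everywhere. It also satisfies (M): approximate $w$ by rational $w_n$, and take a convergent subsequence of $S(q_ne^{w_n})$.

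In particular, for each $t>0$ we have $\langle\bar S(ye^{tw})-\bar S(y),w\rangle\ge0$ for almost every $y$ with $y,ye^{tw}\in O$. This gives part 3. Lemma 2 applied to $\mathcal C$ gives part 4. ∎

## 5. Sufficiency of (C)

Since 2⇒3 is trivial, it remains to prove 1⇒2 in Theorem A. Assume (C). Let $\Omega$ be the interior of $\operatorname{dom}T$, and let $\tau$ be any selection of $T$ on $\Omega$. If $p\in T(x)$, then $|p|\le|\tau(xe^{tp})|$ for small $t>0$. So it suffices to show that $\tau$ is locally bounded.

### Step 1. A rational group above $G$

Let $X_I$ denote the iterated brackets of $X_1,\dots,X_m$ of length $|I|\le s$. Fix a basis $(Z_\alpha)$ of $\mathfrak g$ chosen among them. Call a finite-dimensional $\mathbb Q$-subspace $P\subset\mathbb R$ *admissible* if it contains $1$ and all coefficients in the expansions $X_I=\sum_\alpha c_{I\alpha}Z_\alpha$. There is a smallest admissible space $P_0$.

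For admissible $P$, let $\mathfrak f_{\mathbb Q}\subset\mathfrak g$ be the Lie algebra over $\mathbb Q$ generated by $PX_1+\dots+PX_m$. It is finite-dimensional and stratified. The group $G_P=\exp\mathfrak f_{\mathbb Q}$ is dense in $G$. Every $x\in G$ belongs to some $G_P$: it suffices that $P$ contain the coordinates of $\log x$.

Put $\mathfrak f=\mathbb R\otimes_{\mathbb Q}\mathfrak f_{\mathbb Q}$, and let $F$ be the corresponding Carnot group. The map $\pi(t\otimes a)=ta$ defines surjective homomorphisms $\mathfrak f\to\mathfrak g$ and $F\to G$, with $\pi(F_{\mathbb Q})=G_P$.

We need a description of $\ker\pi$. Regard $\mathfrak f$ as a subalgebra of $\mathbb R\otimes_{\mathbb Q}\mathfrak g$. The latter is a Lie algebra over the ring $\mathbb R\otimes_{\mathbb Q}\mathbb R$, and real scalars will always act on the left factor. Define
$$J=\operatorname{span}_{\mathbb R}\{1\otimes b-b\otimes1:b\in P\},\qquad \mathfrak e_k=\operatorname{span}_{\mathbb R}\{1\otimes X_I:|I|=k\},$$
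with $\mathfrak e_k=0$ for $k>s$. Let $J^i$ be the real span of products of $i$ elements of $J$, with $J^0=\mathbb R$. Then $[\mathfrak e_k,\mathfrak e_l]\subset\mathfrak e_{k+l}$ and $\pi(\mathfrak e_k)=V_k$. Since $\mathbb R\otimes P=\mathbb R+J$, the $k$th layer of $\mathfrak f$ is
$$\mathfrak f_k=\mathfrak e_k+J\mathfrak e_k+\dots+J^k\mathfrak e_k .$$
All summands but the first lie in $\ker\pi$. By admissibility,
$$1\otimes X_I\equiv\sum_\alpha c_{I\alpha}\otimes Z_\alpha\pmod{J\mathfrak e_k}\qquad(|I|=k).$$
It follows that
$$\mathfrak e_k\cap\ker\pi\subset J\mathfrak e_k.\tag{7}$$
Put $\mathfrak n_\nu=\sum_{\nu\le i\le k}J^i\mathfrak e_k$. Then $\mathfrak n_1=\ker\pi$ and $\mathfrak n_{s+1}=0$.

Identify $V_1$ with $\mathfrak e_1$ through $\pi$. Extend its inner product to $W=\mathfrak f_1=\mathfrak e_1\oplus J\mathfrak e_1$ so that the sum is orthogonal. Then $S=\tau\circ\pi$ is an H-monotone map on the rational points of $O=\pi^{-1}(\Omega)$, with values in $\mathfrak e_1$.

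Let $\bar S$ be given by Lemma 4, and put $U_v=\langle\bar S,v\rangle$ for $v\in\mathfrak e_1$. Part 3 of that lemma gives
$$(v+n)U_v\ge0\qquad(v\in\mathfrak e_1,\ n\in J\mathfrak e_1).\tag{8}$$

### Step 2. $\bar S$ is constant on the fibres of $\pi$

Let $\mathfrak k=\{n\in\ker\pi:n\bar S=0\}$, with derivatives taken in distributions on $O$. This is a Lie subalgebra. Replacing $n$ by $tn$ in (8), for all $t\in\mathbb R$, shows that $J\mathfrak e_1\subset\mathfrak k$. Taking brackets gives
$$J^\nu\mathfrak e_\nu\subset\mathfrak k\qquad(\nu\ge1).\tag{9}$$

We prove $\mathfrak n_\nu\subset\mathfrak k$ by downward induction on $\nu\geq1$. Assume $\mathfrak n_{\nu+1}\subset\mathfrak k$. We must show $J^\nu\mathfrak e_k\subset\mathfrak k$ for $k\ge\nu$, and we do so by upward induction on $k$. The case $k=\nu$ is (9).

Let $k>\nu$, $j\in J^\nu$, $\zeta\in\mathfrak e_{k-1}$ and $v\in\mathfrak e_1$. By induction, $n=j\zeta\in\mathfrak k$. So $O$ and $U_v$ are invariant under right translation by $e^{tn}$ for every $t\in\mathbb R$. Translating the inequality $vU_v\ge0$ gives
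$$(e^{t\operatorname{ad}n}v)\,U_v\ge0 .$$
For $i\ge2$ we have
$$(\operatorname{ad}n)^iv\in J^{i\nu}\mathfrak e_{i(k-1)+1}\subset\mathfrak n_{\nu+1}\subset\mathfrak k.$$
Hence $vU_v+t\,(j[\zeta,v])U_v\ge0$ for all real $t$, which forces
$$(j[v,\zeta])\,U_v=0.\tag{10}$$

Fix a test function $\varphi$ on $O$. For $v\in\mathfrak e_1$ and $z\in\mathfrak e_k$, let $\beta(v,z)$ be the value of the distribution $(jz)U_v$ at $\varphi$. If $\pi z=0$, then (7) gives $jz\in J^{\nu+1}\mathfrak e_k\subset\mathfrak n_{\nu+1}$, so $\beta(v,z)=0$. Thus $\beta$ descends to a bilinear form on $V_1\times V_k$. By (10) and (C), it vanishes. Therefore $j\mathfrak e_k\subset\mathfrak k$, and both inductions are complete.

We have shown that $\mathfrak k=\ker\pi$. In exponential coordinates $\pi$ is linear and $O\cong\Omega\times\ker\pi$. The fields in $\ker\pi$ span the tangent spaces of the fibres. Consequently
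$$\bar S=\sigma_P\circ\pi\quad\text{a.e., for some }\sigma_P\in L^\infty_{\rm loc}(\Omega;V_1).$$

### Step 3. Independence of $P$

By part 4 of Lemma 4, for every open $U\subset\Omega$ and $c\in V_1$,
$$|\tau(x)-c|\le2\operatorname*{ess\,sup}_U|\sigma_P-c|\qquad(x\in U\cap G_P).\tag{11}$$

Let $y\in O$ satisfy $\operatorname{osc}(y)=0$, and let $\varepsilon>0$. Then $|\bar S-\bar S(y)|\le\varepsilon$ almost everywhere in an open neighbourhood $U'$ of $y$. So $|\sigma_P-\bar S(y)|\le\varepsilon$ almost everywhere in the open set $\pi(U')$. By (11), $|\tau-\bar S(y)|\le2\varepsilon$ on $\pi(U')\cap G_P$. Hence
$$\sigma_P(x)=\lim_{G_P\ni x'\to x}\tau(x')\qquad\text{for almost every }x\in\Omega .$$
This limit can be computed along the dense subgroup $G_{P_0}\subset G_P$. Therefore $\sigma_P=\sigma_{P_0}$ almost everywhere, for each admissible $P$.

The groups $G_P$ cover $G$. So for every open $U\Subset\Omega$, (11) gives
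$$\sup_U|\tau|\le2\operatorname*{ess\,sup}_U|\sigma_{P_0}|<\infty .$$
This proves Theorem A. ∎

## 6. Differentiability in every Carnot group

A map $f$ is *approximately differentiable* at $x$ if there is a linear map $A$ on $V_1$ such that, for each $\varepsilon>0$, the set
$$\{y:|f(y)-f(x)-A\xi_1(x^{-1}y)|\geq\varepsilon d(x,y)\}$$
has density zero at $x$.

**Proposition 5.** *Let $f=(f_1,\dots,f_m)$ be bounded, measurable and compactly supported. Suppose that all the distributions $\mu_{ij}=X_if_j+X_jf_i$ are finite measures. Then $f$ is approximately differentiable almost everywhere.*

The proof follows the Euclidean strategy for maps of bounded deformation [H, ABC, GR]. Its first step is related to the finite-dimensionality theorem of [AL] and uses a standard argument on integrable modules. For related integral representations on Carnot groups, see [IV].

Write $\mu*K(x)=\int K(y^{-1}x)\,d\mu(y)$. Call $K$ *of type one* if it is smooth away from $\mathbf 1$ and homogeneous of degree $1-Q$. We use three known facts.

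* **(F1)** The sub-Laplacian $\mathcal L=-\sum X_i^2$ is nonnegative, self-adjoint and injective on $L^2$. Moreover $e^{-t\mathcal L}f=f*h_t$, where $h_t=t^{-Q/2}h\circ\delta_{t^{-1/2}}$ and $h$ is a Schwartz function [F, FS].
* **(F2)** If $K$ is of type one, each operator $g\mapsto X_i(g*K)$ is bounded on $L^2$ [F, §1].
* **(F3)** A locally integrable function with locally integrable horizontal derivatives is approximately differentiable almost everywhere [AM].

*Proof of Proposition 5.* The case $G=\mathbb R$ is Lebesgue's theorem, so assume $Q\ge2$.

**Step 1. An algebraic identity.** Let $\mathcal U$ be the enveloping algebra of $\mathfrak g$, graded by homogeneous degree. Let $\mathcal M$ be the graded left $\mathcal U$-module with generators $\epsilon_1,\dots,\epsilon_m$ of degree zero and relations $X_i\epsilon_j+X_j\epsilon_i=0$. We claim that $\dim\mathcal M<\infty$.

Since $X_i\epsilon_i=0$,
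$$X_i^{s+1}\epsilon_j=-X_i^sX_j\epsilon_i=-\big((\operatorname{ad}X_i)^sX_j\big)\epsilon_i=0.$$
Also $\operatorname{ad}X_i$ is locally nilpotent on $\mathcal U$. Hence $X_i$ acts locally nilpotently on $\mathcal M$.

If $Y\in\mathfrak g$ acts locally nilpotently, so does $e^{t\operatorname{ad}X_i}Y$, which acts as $e^{tX_i}Ye^{-tX_i}$. The span of all such $Y$ is therefore invariant under each $\operatorname{ad}X_i$. It contains $V_1$, so it equals $\mathfrak g$. Choose a basis $Y_1,\dots,Y_n$ of $\mathfrak g$ whose members act locally nilpotently. By the Poincaré–Birkhoff–Witt theorem,
$$\mathcal M=\mathbb R[Y_1]\cdots\mathbb R[Y_n]\operatorname{span}(\epsilon_1,\dots,\epsilon_m),$$
which is finite-dimensional.

Since $\mathcal M$ is graded, it vanishes in degree $2N$ for some $N\geq1$. Thus $\mathcal L^N\epsilon_k$ is a combination of the relations. This gives left-invariant operators $R_{kij}$, homogeneous of degree $2N-1$, with
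$$\mathcal L^Nf_k=\sum_{i,j}R_{kij}\mu_{ij}.\tag{12}$$

**Step 2. A representation formula.** By (F1) and the spectral theorem,
$$f_k=\frac1{(N-1)!}\int_0^\infty t^{N-1}(\mathcal L^Nf_k)*h_t\,dt,$$
as an improper integral in $L^2$. We have $(R_{kij}\mu)*h_t=\mu*(\widetilde R_{kij}h_t)$ for a right-invariant operator $\widetilde R_{kij}$ of the same degree. So (12) gives
$$f_k=\sum_{i,j}\mu_{ij}*K_{kij},\qquad K_{kij}(x)=\frac1{(N-1)!}\int_0^\infty t^{-\frac{Q+1}2}(\widetilde R_{kij}h)(\delta_{t^{-1/2}}x)\,dt .$$
Since $h$ is Schwartz and $Q>1$, these kernels are of type one. The truncated integrals are bounded by the locally integrable function $Cd(\mathbf 1,x)^{1-Q}$, which justifies the passage to the limit.

**Step 3. Differentiating the potentials.** It remains to treat $\mu*K$, where $K$ is of type one and $\mu$ is a finite compactly supported measure. For $\Lambda>0$, the Calderón–Zygmund decomposition [CW] gives $\mu=g+\sum_a b_a$. Here $g$ is a bounded compactly supported function, each $b_a$ is a measure of total mass zero concentrated on a ball $B(y_a,r_a)$, and
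$$\sum_a\|b_a\|\le C\|\mu\|,\qquad\sum_a|B_{r_a}|\le C\|\mu\|/\Lambda .$$
For $d(x,y_a)\ge2r_a$, homogeneity and the cancellation of $b_a$ give
$$|b_a*K(x)|\le\frac{C\|b_a\|}{d(x,y_a)^{Q-1}},\qquad|X_i(b_a*K)(x)|\le\frac{Cr_a\|b_a\|}{d(x,y_a)^{Q+1}}.$$
Choose smooth cutoffs $0\le\chi_a\le1$, equal to $1$ on $B(y_a,2r_a)$, supported in $B(y_a,3r_a)$, and with $|X_i\chi_a|\le C/r_a$. The two estimates imply
$$\big\|X_i\big[(1-\chi_a)(b_a*K)\big]\big\|_{L^1}\le C\|b_a\|.$$
The series $g*K+\sum_a(1-\chi_a)(b_a*K)$ converges in $L^1_{\rm loc}$. By the last estimate and (F2), its sum has locally integrable horizontal derivatives. By (F3) it is approximately differentiable almost everywhere.

This sum agrees with $\mu*K$ outside a set of measure at most $C\|\mu\|/\Lambda$. At almost every point of the set of agreement, that set has density one, so $\mu*K$ is approximately differentiable there too. Let $\Lambda\to\infty$. ∎

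### Proof of Theorem B

**(b)⇒(a).** Let $g$ be the majorant, and choose a selection with $|\tau|\le g+1$. Given $B(x_0,2r)\subset\Omega$, take $\Lambda$ so large that
$$|\{g+1\ge\Lambda\}\cap B(x_0,2r)|<c_0|B_r|.$$
By (2), $|p|<2\Lambda$ for all $x\in B(x_0,r)$ and $p\in T(x)$.

**(c)⇒(b).** Any selection is continuous almost everywhere, hence measurable. Estimate (1) then follows from (2).

**(a)⇒(c).** Localize so that $T$ is bounded by $M$, and let $\tau$ be a selection. We first show that $\tau$ is continuous almost everywhere.

Fix a unit vector $u$. Let $U^*$ and $U_*$ be the upper and lower semicontinuous envelopes of $U=\langle\tau,u\rangle$. For $\theta>0$ put
$$\Sigma_\theta=\{v\in V_1:0<|v|<\theta,\ |v/|v|-u|<\theta\}.$$
Monotonicity gives $U(x)\le U(xe^v)+2M\theta$ for $v\in\Sigma_\theta$. By Lemma 1, $\Pi(\Sigma_\theta^\ell)$ has an interior point $g_\theta$. Any point near $x$ can thus be joined to any point near $xg_\theta$ by $\ell$ steps from $\Sigma_\theta$. Hence
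$$U^*(x)\le U_*(xg_\theta)+2\ell M\theta\qquad\text{if }B(x,2\ell\theta)\subset\Omega .$$
As $\theta\to0$ we have $g_\theta\to\mathbf 1$. Continuity of translations in $L^1_{\rm loc}$ gives $U^*\le U_*$ almost everywhere. So $\tau$ is continuous almost everywhere, and in particular measurable.

At a continuity point $x$, every $p\in T(x)$ satisfies
$$\langle p,v\rangle\le\lim_{t\downarrow0}\langle\tau(xe^{tv}),v\rangle=\langle\tau(x),v\rangle$$
for all $v$. Hence $T(x)=\{\tau(x)\}$.

Each distribution $v\langle\tau,v\rangle$ is nonnegative, hence a Radon measure. By polarization, so is each $X_i\tau_j+X_j\tau_i$. Proposition 5, applied to $\chi\tau$ with $\chi\in C_c^\infty(\Omega)$, shows that $\tau$ is approximately differentiable almost everywhere.

Let $x$ be a point of continuity and approximate differentiability, with differential $A$. Suppose the expansion in (c) fails. Then there are $\varepsilon>0$, points $y_n\to x$ and $p_n\in T(y_n)$ with
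$$|p_n-c_n|\ge\varepsilon r_n,\qquad r_n=d(x,y_n)>0,\qquad c_n=\tau(x)+A\xi_1(x^{-1}y_n).$$
Fix $\eta\in(0,1)$ with $\eta\|A\|\le\varepsilon/4$. By (2), $|\tau(z)-c_n|\ge\varepsilon r_n/2$ on a subset of $B(y_n,\eta r_n)\subset B(x,2r_n)$ of measure at least $c_0|B_{\eta r_n}|$. On this subset,
$$|\tau(z)-\tau(x)-A\xi_1(x^{-1}z)|\ge\varepsilon r_n/4\ge\varepsilon d(x,z)/8.$$
This contradicts approximate differentiability. ∎

### Proof of Corollary C

By [R], $u$ is locally Lipschitz. Its subdifferential $\partial_Hu(x)$ consists of the $p\in V_1$ with $u(xe^v)\ge u(x)+\langle p,v\rangle$ along all horizontal segments from $x$ in the domain. It has nonempty values and is locally bounded [MS, §3]. Adding two subgradient inequalities shows that its restriction to any sufficiently small ball is H-monotone.

By Theorem B, $\partial_Hu$ has the expansion in (c) almost everywhere. Magnani and Scienza prove, in every Carnot group, that this expansion at $x$ is equivalent to the asserted second-order expansion of $u$ at $x$ [MS, Theorem 1.1 and Lemma 1.1 of the arXiv version]. The h-affine example was constructed in Section 3. ∎

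## 7. Semicontinuity and Minty's theorem

**Corollary D.** *Let $G$ have step two and satisfy (C), and let $T$ be H-monotone with domain $G$. Then $T$ is maximal if and only if $v\mapsto v+\lambda T(xe^v)$ maps $V_1$ onto $V_1$ for all $x\in G$ and $\lambda>0$. In that case $T$ is upper semicontinuous.*

*Proof.* Let $T$ be maximal. Its values are closed and convex, and it is locally bounded by Theorem A. We show that its graph is closed. In step two, for $w,a,b\in V_1$,
$$e^{w+a}e^{w+b}e^{w-a-b}\,e^{w-a}e^{w-b}e^{w+a+b}=e^{6w+[a,b]}.$$
Fix $v\in V_1$, and put $L=6\dim V_2+1$ and $w=v/L$. Use the identity once for each member of a basis of $V_2$ consisting of brackets, and use one more factor to adjust the first layer. This writes every $g$ near $e^v$ as $e^{w_1}\cdots e^{w_L}$, with all $w_j\to w$ as $g\to e^v$.

Suppose $x_n\to x$, $p_n\in T(x_n)$ and $p_n\to p$. Let $p'\in T(xe^v)$. Factor $g=x_n^{-1}xe^v$ as above, and add the $L$ monotonicity inequalities along the resulting path. Local boundedness gives $\langle p'-p_n,w\rangle\ge-o(1)$. Hence $\langle p'-p,v\rangle\ge0$, and $p\in T(x)$ by maximality. A locally bounded operator with closed graph is upper semicontinuous.

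Given $c\in V_1$, put $\Theta(v)=v+\lambda T(xe^v)-c$. For $R$ large, monotonicity gives $\langle q,v\rangle>0$ whenever $|v|=R$ and $q\in\Theta(v)$. Let $\varrho$ be the radial retraction onto $\{|v|\le R\}$. By Kakutani's theorem, $y\mapsto\varrho(y)-\Theta(\varrho(y))$ has a fixed point $y$, so $\varrho(y)-y\in\Theta(\varrho(y))$. The sign condition excludes $|y|>R$. Hence $0\in\Theta(y)$, which proves surjectivity.

The converse is as in [BCP]. If $(x,p)$ can be added to the graph, write $p=v+p'$ with $p'\in T(xe^v)$. Then $0\le\langle p'-p,v\rangle=-|v|^2$, so $p\in T(x)$. ∎

**Upper semicontinuity fails in step three, even under (C).** Realize the Engel group on $\mathbb R^4$ with
$$X_1=\partial_1+x_2\partial_3+\tfrac12x_2^2\partial_4,\qquad X_2=\partial_2.$$
Along $aX_1+bX_2$ we have $\dot x_4=ax_2^2/2$. Hence $x\mapsto\operatorname{sgn}(x_4)X_1$ is H-monotone. By Zorn's lemma it has a maximal extension, which has closed values. If this extension were upper semicontinuous, it would contain both $X_1$ and $-X_1$ at every point of the horizontal line $(t,0,0,0)$. That contradicts monotonicity.
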